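\documentclass[12pt]{article}
\title{Inflators of arbitrary rank: pedestals, places, and linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Dir}{\operatorname{Dir}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\qsoc}{\operatorname{qsoc}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Kk}{\mathbb{K}}
\newcommand{\Xx}{\mathbb{X}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\newcommand{\Kh}{\widehat{K}}
\newcommand{\Dd}{\mathcal{D}}
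\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\vs}{\varsigma}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\maketitle

\begin{abstract}
Johnson introduced $d$-inflators, a generalization of valuations arising on fields of finite dp-rank, and showed that 1-inflators amount to valuations. We extend this to every $d$ and every characteristic. Every inflator comes from a pedestal in an abelian category. Isotypic malleable $d$-inflators are classified by ideal classes in certain coherent domains, which for $d=1$ are the valuation rings. After a mutation and an extension of scalars, each of them is obtained by embedding the field into a $d$-dimensional commutative algebra over a valued field and taking residues. Any malleable inflator becomes a product of these after a generalized mutation. Three counterexamples show that the hypotheses in the last two statements are needed.
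\end{abstract}

\section{Introduction}

This paper concerns the classification of the inflators of \cite{III}. Fix an infinite field $K_0$ and an extension $K$. A \emph{$d$-inflator} on $K$ is a family of monotone maps
\[ \vs:\Sub_K(K^n)\to\Sub_S(M^n), \]
with $M$ a semisimple module of length $d$ over a $K_0$-algebra $S$, which commute with $\oplus$ and $GL_n(K_0)$ and satisfy $\ell(\vs(V))=d\dim V$. It is \emph{isotypic} if $S$ can be taken to be a division ring. It is \emph{malleable} if every simple submodule of each $\vs(V)$ lies in the image of some line in $V$. By semisimplicity, this agrees with \cite[Definition~5.31]{III}. The \emph{mutation} of $\vs$ along a line $Ka\le K^m$ is the inflator $V\mapsto\vs(V\otimes Ka)$.

\subsection{Motivation and earlier work}

A saturated field of finite dp-rank carries malleable inflators, whose ranks are bounded by the dp-rank \cite[Theorem~9.3]{III}. Johnson therefore proposed to classify malleable inflators. He showed that a 1-inflator is a valuation ring together with an embedding of its residue field into a division ring, and that it is malleable exactly when the embedding is onto \cite[Theorem~5.20, Proposition~5.32]{III}.

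In \cite{IV} he treated the malleable 2-inflators none of whose mutations is weakly of multi-valuation type. Outside characteristic 2, these have a mutation given by a valuation and a derivation. Soto Moreno \cite{SM} carried out the analysis in characteristic 2. Dp-finite fields were then classified by topological methods which bypass inflators \cite{V,VI}. To our knowledge, no classification of inflators was available in any rank $d\ge3$.

\subsection{Pedestals and places}

Our first result has no hypotheses. It is the converse to the main construction of \cite{III}, the pedestal machine \cite[Theorem~8.5, Proposition~8.9]{III}.

\begin{theorem}\label{thm:ped}
Every $d$-inflator on $K$ comes from a pedestal. More precisely, up to equivalence the $d$-inflators are exactly the maps
\[ V\mapsto\big((V\otimes_KX)\cap B^n+A^n\big)/A^n, \]
where $X$ is an object of reduced rank $d$ in a $K_0$-linear abelian category, equipped with a $K_0$-algebra map $K\to\End(X)$, and $A\subseteq B\subseteq X$ are such that $B/A$ is semisimple of length $d$.
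\end{theorem}

For isotypic malleable inflators, the category can be replaced with a subring of $K$.

\begin{definition}
A \emph{$d$-place} on $K$ consists of a $K_0$-subalgebra $R$ with $\Frac R=K$, an ideal $I$ contained in the Jacobson radical, and a field $K_0\subseteq k\subseteq R/I$, such that
\[ \dim_kJ/IJ=d\quad\text{for every non-zero finitely generated ideal $J$ of $R$.} \]
\end{definition}

A 1-place is a valuation ring with its maximal ideal and residue field. Write $\Stab(\Lambda)=\{x\in K:x\Lambda\subseteq\Lambda\}$.

\begin{theorem}\label{thm:place}
Equivalence classes of isotypic malleable $d$-inflators on $K$ correspond bijectively to the following data: a $d$-place $(R,I,k)$, and a non-zero finitely generated $R$-module $\Lambda\subseteq K$ with $\Stab(\Lambda)=R$, taken up to multiplication by $K^\times$. The corresponding inflator is
\[ \vs_\Lambda(V)=(V\cap\Lambda^n+I\Lambda^n)/I\Lambda^n\ \in\ \Sub_k((\Lambda/I\Lambda)^n). \]
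\end{theorem}

\subsection{Linear inflators}

There is a more concrete source of inflators. Let $W$ be a valuation ring with fraction field $L$ and residue field $k'$. Let $X$ be a $d$-dimensional $L$-vector space, $\rho:K\to\End_L(X)$ a ring homomorphism, and $\Mm\subseteq X$ the $W$-span of a basis. For $V\le K^n$, put
\[ \red(V)=\text{the image of }(V\otimes_KX)\cap\Mm^n\text{ in }(\Mm/\mm_W\Mm)^n. \]
This has dimension $d\dim V$ over $k'$.

\begin{definition}
An inflator $\vs$ with $S=k$ a field is \emph{linear} if there are such data, with $k\subseteq k'$, and an isomorphism $M\otimes_kk'\cong\Mm/\mm_W\Mm$ carrying each $\vs(V)\otimes k'$ to $\red(V)$. It is of \emph{algebra type} if moreover $\Mm$ is a commutative $W$-algebra $\Dd$, and $K$ acts through a homomorphism $\rho:K\to\Dd\otimes_WL$.
\end{definition}

Taking $\Dd=W$ gives valuations. Taking $\Dd=W[\eps]/(\eps^2)$ and $\rho(x)=x+(\partial x)\eps$ gives the model for the inflators of \cite{IV}. Our main theorem is that this pattern accounts for all ranks.

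\begin{theorem}\label{thm:main}
Let $\vs$ be a malleable $d$-inflator on a field of any characteristic.
\begin{enumerate}
\item If $\vs$ is isotypic, some mutation of $\vs$ is of algebra type.
\item In general, some generalized mutation of $\vs$ is a finite product of inflators of algebra type.
\end{enumerate}
If $K_0$ is perfect, the valuation rings can be taken to contain $K_0$, and the maps $\rho$ to be $K_0$-linear.
\end{theorem}

A \emph{generalized mutation} uses a one-dimensional subquotient of $K^m$ in place of a line; see \S\ref{sec:frames}. For dp-finite fields we get the following description of stabilizer rings.

\begin{corollary}\label{cor:dp}
Let $\Kk$ be a saturated dp-finite field, $K_0$ a magic subfield, and $A$ a $K_0$-pedestal. There is a pedestal $A'=\lambda(V\cap A^m)$, with $V\le\Kk^m$ and $\lambda:V\to\Kk$ linear, whose inflator is a product of inflators of algebra type. In particular
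\[ \Stab(A')=\rho_1^{-1}(\Dd_1)\cap\dots\cap\rho_r^{-1}(\Dd_r), \]
where the $\Dd_i$ are finite free commutative algebras over valuation rings, and $\sum\rk\Dd_i$ is at most the dp-rank of $\Kk$.
\end{corollary}

One might hope that every inflator with commutative $S$ is already a product of linear ones. This fails in three different ways.

\begin{theorem}\label{thm:sharp}
For $K_0=\Qq$, the following exist, each with $S$ commutative.
\begin{enumerate}
\item An isotypic 2-inflator with no linear generalized mutation.
\item A malleable 3-inflator none of whose ordinary mutations is a product of isotypic inflators.
\item An isotypic malleable 12-inflator which is not linear.
\end{enumerate}
\end{theorem}

So malleability, generalized mutation, and mutation are each needed where they occur in Theorem~\ref{thm:main}. For a non-isotypic inflator before mutation, the only description we give is Theorem~\ref{thm:ped}.

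\subsection{Notation and conventions}

We follow the terminology of \cite{III}, and assume $d\ge1$. By \cite[Theorem~2.7]{III} we take $S$ to be a product of division rings. Then $\vs$ splits into \emph{components}, one for each factor, which need not be inflators. Let $\Theta_b=K\cdot(1,b)$. The \emph{fundamental ring} of $\vs$ is the set of $b$ such that $\vs(\Theta_b)$ projects onto the first copy of $M$. For such $b$, $\vs(\Theta_b)$ is the graph of an endomorphism $\bar b$. The map $b\mapsto\bar b$ is a $K_0$-algebra homomorphism whose kernel, the \emph{fundamental ideal}, lies in the Jacobson radical \cite[Proposition~5.7, Lemma~5.9]{III}.

The \emph{breadth} of a module is the supremum of the sizes of finite families in which no element lies in the span of the others. This is the reduced rank of \cite{III}. It is monotone under subquotients, subadditive in exact sequences, and additive in direct sums. For a domain $R$, the modules $R$ and $\Frac R$ have the same breadth. If this is finite, then overrings of $R$ have no greater breadth, and the integral closure of $R$ is a finite intersection of valuation rings, hence a semilocal B\'ezout domain. See \cite[\S2]{V} for these facts. By Nakayama's lemma, the breadth of a local domain is the supremum of $\dim J/\mm_RJ$ over finitely generated ideals $J$.

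\subsection{Outline}

Part~\ref{part1} treats arbitrary inflators and proves Theorem~\ref{thm:ped}. Part~\ref{part2} treats malleable inflators and proves Theorems~\ref{thm:place} and~\ref{thm:main}. It does not depend on \S\ref{sec:ped}. Part~\ref{part3} gives the counterexamples.

\part{Arbitrary inflators}\label{part1}

We first extend an inflator $\vs$ from subspaces to subquotients of $K^n$. The extension is an exact functor of constant rank. We then use it to cut a freely generated abelian category down to one of reduced rank $d$.

\section{Frames and generalized mutation}\label{sec:frames}

\begin{lemma}\label{lem:matrix}
If $\mu$ is a rectangular matrix over $K_0$ and $\mu V\subseteq V'$, then $\mu\vs(V)\subseteq\vs(V')$.
\end{lemma}
\begin{proof}
The automorphism $(x,y)\mapsto(x,y+\mu x)$ preserves $V\oplus V'$, hence $\vs(V)\oplus\vs(V')$.
\end{proof}

A \emph{frame} $P$ on a $K$-vector space $Y$ is a linear surjection $\lambda:V\to Y$ with $V\le K^m$. Put
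\[ G(P)=\vs(V)/\vs(\ker\lambda), \]
a module of length $d\dim Y$. A linear map $u:Y\to Y'$ is a \emph{morphism} $P\to P'$ if $u\lambda=\lambda'\mu$ for a $K_0$-matrix $\mu$ with $\mu V\subseteq V'$. By Lemma~\ref{lem:matrix} it induces a map $G(P)\to G(P')$. This map is independent of $\mu$, since the difference of two choices sends $V$ into $\ker\lambda'$.

Frames have direct sums, which $G$ preserves. A subspace $U\le Y$ gives frames $P|U=(\lambda^{-1}U\to U)$ and $P/U=(V\to Y/U)$, and an exact sequence
\begin{equation}\label{eq:exact}
0\to G(P|U)\to G(P)\to G(P/U)\to0.
\end{equation}

\begin{definition}
If $P$ is a frame on $K$, the \emph{generalized mutation} of $\vs$ along $P$ is the $d$-inflator
\[ \vs^P(U)=G(P^n|U)\subseteq G(P)^n\qquad(U\le K^n). \]
\end{definition}

When $V$ is a line, this is the ordinary mutation. Composing surjections shows that an iterated generalized mutation is again one. Malleability passes to $\vs^P$, because a simple submodule of a quotient of $\vs(\lambda^{-1}U)$ lifts to a simple submodule of $\vs(\lambda^{-1}U)$.

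\begin{proposition}\label{prop:product}
Every inflator has a generalized mutation which is a product of isotypic inflators.
\end{proposition}
\begin{proof}
Let $G^i$ be one component of $G$. Choose a frame $P$ on $K$ maximizing $m=\ell(G^i(P))\le d$. A complete flag of $K^n$ through $U$ filters $G^i(P^n)$ with $n$ factors, each of the form $G^i(Q)$ for a frame $Q$ on a line. The total length is $nm$, so every factor has length $m$. Hence $\ell(G^i(P^n|U))=m\dim U$, and the $i$th component of $\vs^P$ is an inflator or zero. This property survives further generalized mutation, so we can treat the components in turn.
\end{proof}

\begin{lemma}\label{lem:pedmut}
If $\vs$ comes from a pedestal $A$ as in \cite[Theorem~8.5]{III}, and $P=(\lambda:V\to K)$, then $A'=\lambda(V\cap A^m)$ is a pedestal with inflator $\vs^P$.
\end{lemma}
\begin{proof}
For $U\le K^n$ let $\tilde U=\lambda^{-1}U\le K^{mn}$, and let $Z=\lambda^{-1}0$. There is an exact sequence
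\[ 0\to Z/(Z\cap A^{mn})\to\tilde U/(\tilde U\cap A^{mn})\to U/(U\cap(A')^n)\to0. \]
The quasi-socle functor is left exact, so $\vs^P(U)$ embeds naturally in $\qsoc(U/(U\cap(A')^n))$. The length of the latter is at most the reduced rank $d\dim U$ of $U$. So the embedding is an isomorphism. The case $U=K$ shows that $A'$ is a pedestal.
\end{proof}

\section{Reversing the pedestal machine}\label{sec:ped}

We prove Theorem~\ref{thm:ped}. The displayed maps are inflators by \cite[Proposition~8.9]{III}, so we must construct $X,A,B$ from $\vs$. The construction is modeled on the category of pp-pairs in the model theory of modules \cite{Prest}.

\subsection{The category}

A \emph{decorated frame} is a frame $\lambda:V\to Y$, with $V\le K^m$, together with a submodule $N\le M^m$. For morphisms we also require $\mu N\subseteq N'$. Let $G'(P)\subseteq G(P)$ be the image of $\vs(V)\cap N$, and put
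\[ H(P)=G'(P)\oplus G(P)/G'(P). \]
We have $G'(P|U)=G'(P)\cap G(P|U)$, and $G'(P/U)$ is the image of $G'(P)$. So $H$ is a functor satisfying \eqref{eq:exact}, and $H(P)$ has length $d\dim Y$.

Let $\Xx=\bigoplus\Hom_K(Z,K)$, with one summand for each triple $(l,Z,N_Z)$ where $Z\le K^l$ and $N_Z\le M^l$. A decorated frame $P$ on a subspace $Y\le K^n$ defines a $K_0$-subspace
\[ [P]=\bigoplus\{\lambda\mu|_Z:\mu\text{ a $K_0$-matrix},\ \mu Z\subseteq V,\ \mu N_Z\subseteq N\}\ \subseteq\ \Xx^n. \]
Call these subspaces \emph{special}. Directly from the definition, $[P\oplus Q]=[P]\oplus[Q]$, $[P|U]=[P]\cap(U\otimes_K\Xx)$, and the image of $[P]$ under a $K$-matrix $u$ is given by the frame $u\lambda$. Hence special subspaces are also closed under sums and intersections.

If $[Q]\subseteq[P]$, the summand indexed by the domain and decoration of $Q$ shows that there is an inclusion morphism $Q\to P$. We therefore have a canonical map $H(Q)\to H(P)$. In particular, $G$, $G'$ and $H$ depend only on the special subspace.

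Let $\mathbf C_0$ have as objects the quotients $[P]/[Q]$. Its morphisms $[P]/[Q]\to[P']/[Q']$ are the $K_0$-linear maps whose graphs pull back to special subspaces of $[P]\oplus[P']$. This is a $K_0$-linear abelian category, in which the subobjects of $[P]/[Q]$ are the special subspaces between $[Q]$ and $[P]$. Indeed, the proof for type-definable subspaces in \cite[\S C.4]{III} uses only the closure properties above.

Call $[P]/[Q]$ \emph{null} if $H(Q)\to H(P)$ is bijective.

\begin{lemma}
The null objects form a Serre subcategory.
\end{lemma}
\begin{proof}
Let $[\Gamma]$ be the pulled-back graph of an isomorphism $[P]/[Q]\cong[P']/[Q']$. There is an exact sequence $0\to H(Q')\to H(\Gamma)\to H(P)\to0$. So $H(Q\oplus Q')\to H(\Gamma)$ is bijective exactly when $[P]/[Q]$ is null. By symmetry, nullity is invariant under isomorphism.

Now let $[Q]\subseteq[Q']\subseteq[P]$. The lengths of $H(Q),H(Q'),H(P)$ are weakly increasing. Hence $H(Q)\to H(Q')\to H(P)$ has bijective composite if and only if both maps are bijective.
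\end{proof}

Let $\mathbf C$ be the category of ind-objects of the Serre quotient. (See \cite[\S A.3, \S B.3]{III} for subobjects under these two constructions.) Let $X\in\mathbf C$ be the directed union of the special subspaces of $\Xx$. The maps $a:[P]\to a[P]$ give a $K_0$-algebra homomorphism $K\to\End(X)$.

\subsection{The pedestal}

We claim that $X$ has reduced rank at most $d$. Otherwise there are $d+1$ subobjects, none contained in the sum of the others. Shrinking them, we may take them to be special subspaces $[P_0],\dots,[P_d]$. The module $H(\sum P_j)$ has length $d$ and is generated by the images of the $H(P_j)$. One of these images, say the $i$th, is redundant. Then $H(\sum_{j\ne i}P_j)\to H(\sum P_j)$ is onto, hence bijective. So the two sums agree in $\mathbf C$, a contradiction.

For $N\le M^n$, let $B_N$ be the identity frame on $K^n$ decorated by $N$. Put $A=[B_0]$ and $B=[B_M]$ inside $\Xx$. Suppose $A^n\subseteq[P]\subseteq B^n$. The composite $M^n\to G(P)\to M^n$ is the identity, so $G(P)=M^n$ by length. Thus $G'(P)$ is a submodule of $M^n$. Every submodule occurs, since $G'(B_N)=N$. The assignment $[P]\mapsto G'(P)$ preserves sums, $\oplus$, and the action of $GL_n(K_0)$. An inclusion between two such subspaces has null quotient exactly when they have the same $G'$. We obtain an isomorphism
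\[ \Dir_{\mathbf C}(B/A)\cong\Dir_S(M). \]
So $B/A$ is semisimple of length $d$, and $X$ has reduced rank exactly $d$. Finally, $(V\otimes_KX)\cap B^n=[B_{M^n}|V]$, whose sum with $A^n$ corresponds to $\vs(V)$. This proves Theorem~\ref{thm:ped}. \qed

\part{Malleable inflators}\label{part2}

Section~\ref{sec:places} attaches a place $(R,I,k)$ to an isotypic malleable inflator. Linearizing the inflator then amounts to deforming the finite subscheme $\operatorname{Spec}R/I$ into the generic point of $\operatorname{Spec}R$. Section~\ref{sec:move} shows that this is possible after a finite enlargement of $R$. Section~\ref{sec:lin} realizes the enlargement by a mutation.

\section{Places}\label{sec:places}

Let $R$ be a domain. A \emph{fat point} of $R$ is a homomorphism $R\to C$, where $C$ is a finite-dimensional commutative algebra over a field $\kappa$. For an $R$-module $\Lambda$ put $h(\Lambda)=\dim_\kappa(\Lambda\otimes_RC)$. The following count is dual to \cite[Lemma~8.4]{III}.

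\begin{lemma}\label{lem:count}
Suppose $h(J)\le m$ for every finitely generated ideal $J$. Let $\Lambda$ be torsion-free of finite rank.
\begin{enumerate}
\item $h(\Lambda)\le m\rk\Lambda$.
\item If equality holds and $\Lambda/\Lambda_1$ is torsion-free, then equality holds for $\Lambda_1$ and $\Lambda/\Lambda_1$, and $\Lambda_1\otimes C\to\Lambda\otimes C$ is injective. In particular, if $m=\dim C$, equality holds for all finitely generated $\Lambda$.
\item If $m=\dim C$ and $C=R/I$ with $I$ in the Jacobson radical, then $R$ is coherent.
\end{enumerate}
\end{lemma}
\begin{proof}
A torsion-free module of rank one is a directed union of copies of finitely generated ideals. Right exactness of the tensor product now gives (1) and (2).

For (3), let $\Lambda$ be the kernel of a map $R^n\to R$, so that $h(\Lambda)=m\rk\Lambda$. Choose a finitely generated $\Lambda_0\subseteq\Lambda$ mapping onto $\Lambda/I\Lambda$. If $\Lambda_0\subseteq\Lambda_1\subseteq\Lambda$ with $\Lambda_1$ finitely generated, the surjection $\Lambda_1/I\Lambda_1\to\Lambda/I\Lambda$ is bijective by (1). Nakayama's lemma gives $\Lambda_1=\Lambda_0$. Thus $\Lambda=\Lambda_0$.
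\end{proof}

\begin{lemma}\label{lem:fromplace}
Let $(R,I,k)$ be a $d$-place and $0\ne\Lambda\subseteq K$ a finitely generated module. Then $R$ is coherent of breadth at most $d$, and $\vs_\Lambda$ is a malleable $d$-inflator. Its mutation along $K\cdot(a_1,\dots,a_m)$ is $\vs_{\Lambda'}$, where $\Lambda'=\{x:xa_j\in\Lambda\text{ for all }j\}$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:count} with $C=R/I$. Part (3) gives coherence, and Nakayama's lemma gives the bound on breadth. Part (2), applied to $V\cap\Lambda^n\subseteq\Lambda^n$, gives the length axiom. The other axioms and malleability are immediate. Finally $\Lambda'\cong Ka\cap\Lambda^m$ is finitely generated by coherence, and part (2) identifies $\Lambda'/I\Lambda'$ with $\vs_\Lambda(Ka)$. Under this identification $\vs_{\Lambda'}(V)=\vs_\Lambda(V\otimes Ka)$.
\end{proof}

The next proof extends the method used for rank 2 in \cite[\S3]{IV}.

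\begin{proof}[Proof of Theorem~\ref{thm:place}]
Let $\vs$ be malleable, with $S$ a division ring. Let $R,I$ be its fundamental ring and ideal. We use Lemma~\ref{lem:matrix} freely for coordinate projections.

\emph{Each $\vs(V)$ is an $R$-submodule of $M^n$.} Let $b\in R$ and $V'=\{(x,bx):x\in V\}$. Then $\vs(V')$ lies in $\vs(V)\oplus\vs(V)$ and in the graph of $\bar b$. Its first projection to $\vs(V)$ is injective, hence onto. So $\bar b\,\vs(V)\subseteq\vs(V)$.

\emph{The field $k$.} Let $e=(e_1,\dots,e_d)$ be a basis of $M$. By malleability, $e\in\vs(Ka)$ for some non-zero $a\in K^d$. Given $g\in\vs(Ka)$, malleability applied to $Ka\oplus Ka$ yields $b\in K$ with $(e,g)\in\vs(K\cdot(a,ba))$. Then $(e_j,g_j)\in\vs(\Theta_b)$ for all $j$. So $b\in R$ and $g=\bar be$. Therefore $\vs(Ka)=Re\cong R/I$. The action of $S$ commutes with $R$, so $S$ embeds in $\End_R(R/I)=R/I$. Thus $S$ is a subfield $k$ of $R/I$, and its two actions on $M$ agree.

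\emph{The module $\Lambda$.} Let $\Lambda$ be the set of $y\in K$ such that $(e,g)\in\vs(K\cdot(a,y))$ for some $g\in M$. For such $y$, the projection $\vs(K\cdot(a,y))\to Re$ is onto, hence bijective. So $g=\theta(y)$ is unique. For a tuple $y\in\Lambda^n$ the same projection is injective, as one checks on each coordinate. It is therefore bijective, and
\begin{equation}\label{eq:theta}
(e,\theta y)\in\vs(K\cdot(a,y)).
\end{equation}
Likewise $(e,\theta y,\bar b\,\theta y)\in\vs(K\cdot(a,y,by))$ for $b\in R$. With Lemma~\ref{lem:matrix}, it follows that $\Lambda$ is an $R$-module and $\theta$ is $R$-linear. Also $\theta(a_j)=e_j$. We claim that
\begin{equation}\label{eq:formula}
\vs(V)=\theta(V\cap\Lambda^n).
\end{equation}
The inclusion $\supseteq$ follows from \eqref{eq:theta}. Conversely, if $g\in\vs(V)$, malleability applied to $Ka\oplus V$ gives $y\in V$ with $(e,g)\in\vs(K\cdot(a,y))$. Then $y\in\Lambda^n$ and $\theta y=g$.

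\emph{The place.} If $x\in K$ and all $xa_j\in\Lambda$, then $(e_j,\theta(xa_j))\in\vs(\Theta_x)$, so $x\in R$. Hence \eqref{eq:formula} identifies $\vs(V\otimes Ka)$ with the image of $V\cap R^n$ in $(R/I)^n$. This image has dimension $d\dim V$. Taking $V=\Theta_x$ shows that $\Frac R=K$. Every non-zero finitely generated ideal is $R^n/(V\cap R^n)$ for a hyperplane $V$. So $(R,I,k)$ is a $d$-place.

By Lemma~\ref{lem:count}(1), the surjection $\theta:\Lambda/I\Lambda\to M$ is bijective. The proof of Lemma~\ref{lem:count}(3) then shows that $\Lambda$ is finitely generated. Thus $\vs=\vs_\Lambda$. By Nakayama's lemma, the fundamental ring of any $\vs_\Lambda$ is $\Stab(\Lambda)$. So $\Stab(\Lambda)=R$.

\emph{Uniqueness.} Start from data as in the theorem, and let $a\in\Lambda^d$ lift a basis of $M=\Lambda/I\Lambda$. The fundamental ring is $R$. Since $Ka\cap\Lambda^d=Ra$, Lemma~\ref{lem:count}(2) shows that $R/I$ acts faithfully on $M$. So $I$ is the fundamental ideal. The field $k$ is the preimage of the center of $\End_k(M)$, a ring determined by the directory \cite[Proposition~D.1]{III}. Finally, $\vs_\Lambda(Ka)$ has a simple submodule contained in no $N^d$ with $N\subsetneq M$. If $\vs_{\Lambda'}$ is equivalent to $\vs_\Lambda$, it has the same property. Then some $xa$ lifts a basis of $\Lambda'/I\Lambda'$, and $\Lambda'=x\Lambda$.
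\end{proof}

\section{Moving fat points}\label{sec:move}

In this section all rings are commutative algebras over a perfect field $k_0$, and all homomorphisms are $k_0$-linear. Let $R$ be a domain of finite breadth $b$ with fraction field $K$. A \emph{finite overring} is a ring $R\subseteq R'\subseteq K$ which is a finite $R$-module. ``For large $R'$'' means for all finite overrings containing a fixed one.

\begin{definition}
Let $C$ be a fat point of $R$ over $\kappa$. Let $W$ be a valuation ring with residue field $\kappa'\supseteq\kappa$, and $\Dd$ a finite free $W$-algebra with $\Dd/\mm_W\Dd=C\otimes_\kappa\kappa'$. Given a lift $R\to\Dd$ of $R\to C$, we say that $C$ \emph{moves to} the fat point $\Dd\otimes_W\Frac W$. We call $C$ \emph{movable} if it moves to a fat point in which every non-zero element of $R$ is a unit.
\end{definition}

\begin{theorem}\label{thm:move}
Every fat point $C$ of $R$ is \emph{eventually movable}: for large $R'$, the fat point $R'\otimes_RC$ of $R'$ is movable.
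\end{theorem}

\subsection{Reductions}

Call $C$ \emph{balanced} if $h(J)\le\dim C$ for all finitely generated ideals $J$.

\begin{lemma}\label{lem:formal}~
\begin{enumerate}
\item The relation ``moves to'' is transitive.
\item Movability is unaffected by extending $\kappa$, and is preserved by finite products.
\item For large $R'$, the fat point $R'\otimes C$ is balanced, of dimension $\max_Jh(J)$. If $R$ is local, large $R'$ are coherent.
\item If $C$ is balanced and moves to $C'$, then for every finite overring $R'$, the fat point $R'\otimes C$ is balanced and moves to $R'\otimes C'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given successive moves $(W,\Dd)$ and $(W',\Dd')$, extend $W$ to a valuation ring $W_1$ on the residue field of $W'$. Then take the preimages of $W_1$ in $W'$ and of $\Dd\otimes W_1$ in $\Dd'$.

(2) We may enlarge $W$ so that its residue field contains any prescribed extension of $\kappa$, and so that $\Frac W$ is algebraically closed. Then $\kappa$ lifts to a subfield of $W$ over $k_0$. Thus we can move one factor of a product while keeping the others constant. Now use (1).

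(3) We have $h(J)\le b\dim C$. Choose $J\ne0$ with $h(J)=m$ maximal. The integral closure is B\'ezout, so $JR'$ is principal for large $R'$. Then $R'$ is isomorphic to a torsion-free quotient of some $J^{\oplus n}$, and $h(R')=m$ by Lemma~\ref{lem:count}. Every ideal $J'$ of $R'$ has $h(J')\le m$, so $R'\otimes C$ is balanced. For coherence, take $C=R/\mm_R$ and apply Lemma~\ref{lem:count}(3) to $R'$.

(4) The generic rank of the finite $W$-module $J\otimes_R\Dd$ is at most $h(J)$. So $C'$ is balanced. By Lemma~\ref{lem:count}, both fibers of $R'\otimes_R\Dd$ have dimension $\dim C$, and both are balanced. Hence $R'\otimes_R\Dd$ is free over $W$.
\end{proof}

Consequently, a balanced fat point which moves to an eventually movable one is eventually movable.

Call $(R,C)$ \emph{normalized} if the following hold:
\begin{itemize}
\item $R$ is local, and its integral closure is a valuation ring $(\Oo,\mm)$ with the same residue field $k$.
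\item $C$ is local with residue field $\kappa$, and $R\to C$ is the restriction of a given local homomorphism $\Oo\to C$.
\end{itemize}

\begin{lemma}\label{lem:normal}
Eventual movability of $(R,C)$ follows from that of finitely many normalized pairs, whose rings are localizations of finite overrings of $R$. If $(R,C)$ is already normalized, we may instead use any sufficiently large finite overring of $R$.
\end{lemma}
\begin{proof}
We may make $\kappa$ algebraically closed, and we may replace $(R,C)$ with $(R',R'\otimes C)$. We may also pass to the local factors of $C$ and localize $R$ at the corresponding primes, since finite overrings of a localization are localizations of finite overrings. So make $R$ and $R\to C$ local. Adjoin elements separating the maximal ideals of the integral closure, and localize again. Now the integral closure is a valuation ring $\Oo$. Its residue extension has degree at most $b$, so large finite overrings have the residue field of $\Oo$.

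The algebra $C_\infty=\Oo\otimes_RC=\varinjlim R'\otimes_RC$ has dimension at most $b\dim C$. For large $R_1$ the map $R_1\otimes_RC\to C_\infty$ is onto, and its kernel dies in $R'\otimes_RC$ for large $R'$. For these $R'$,
\[ R'\otimes_RC=R'\otimes_{R_1}C_\infty. \]
So it suffices to treat $R_1$ with each local factor of $C_\infty$.
\end{proof}

\subsection{Lifting lemmas}

Flatness of differentials was used to lift derivations in \cite{IV}. We use it in the following form.

\begin{fact}[Gabber--Ramero {\cite[\S6.5, Theorem~6.5.8 and Corollary~6.5.21]{GR}}]\label{fact:GR}
If $\Vv$ is a valuation ring containing the perfect field $k_0$, the cotangent complex $\LL_{\Vv/k_0}$ is concentrated in degree $0$, where it is the flat module $\Omega_{\Vv/k_0}$.
\end{fact}

A valuation ring $W$ is \emph{maximal} if it has no proper immediate extension. Every valuation ring has a maximal immediate extension. If $W$ is maximal, every subquotient $E$ of $(\Frac W)^n$ is linearly compact. If $\Vv$ acts $W$-linearly on such an $E$, then $E$ is pure-injective over $\Vv$, because its pp-definable subgroups are $W$-submodules. (See \cite{FS,Prest}.) Hence
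\begin{equation}\label{eq:ext}
\Ext^1_\Vv(\Omega_{\Vv/k_0},E)=0.
\end{equation}
By Fact~\ref{fact:GR}, this group contains the obstruction to lifting a homomorphism from $\Vv$ along a square-zero extension with kernel $E$ \cite[III.2.2]{Ill}. So we have:
\begin{itemize}
\item[(L)] Let $W$ be maximal, $\Pp$ a torsion-free $W$-algebra of finite rank, and $\fa'\subseteq\fa$ ideals with $\fa/\fa'$ nilpotent. Then every homomorphism $\Vv\to\Pp/\fa$ lifts to $\Pp/\fa'$.
\end{itemize}

\begin{lemma}\label{lem:val}
Let $\Vv$ be a valuation ring, and $\Vv\to C$ a local homomorphism to a local fat point with residue field $\kappa$. There are a maximal valuation ring $W$ with residue field $\kappa'\supseteq\kappa$, a finite free $W$-algebra $C_W$ with special fiber $C\otimes\kappa'$, and a flat lift $\Vv\to C_W$.
\end{lemma}
\begin{proof}
Take $W$ maximal and dominating $\Vv$, with algebraically closed fraction field, and with residue field containing $\kappa$ over the residue field of $\Vv$. Lift $\kappa$ to $W$ and put $C_W=C\otimes_\kappa W$. The quotient of $C_W$ by $\mm_C\otimes\mm_W$ is $W\times_{\kappa'}(C\otimes\kappa')$, which receives a map from $\Vv$. Lift it by (L). Each non-zero $x\in\Vv$ goes to $x$ plus a nilpotent, which is a non-zero-divisor.
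\end{proof}

\begin{lemma}\label{lem:thick}
Let $T\to\Vv$ be a surjection onto a valuation ring. Suppose its kernel has a filtration by ideals $N=N_1\supseteq\dots\supseteq N_e=0$, where each $N_j/N_{j+1}$ is killed by $N$ and is torsion-free of rank one over $\Vv$. Let $W$ be maximal, $\Pp$ a torsion-free $W$-algebra of finite rank $r$, and $\rho:\Vv\to\Pp$ flat. Then there are a $\Pp$-algebra $\QQ$, torsion-free of rank $er$ over $W$, and a homomorphism $\alpha:T\to\QQ$, such that $\QQ/N\QQ=\Pp$ and $\alpha$ reduces to $\rho$.
\end{lemma}
\begin{proof}
Put $B_j=(T/N_j)\otimes_{k_0}\Pp$. We construct $B_j$-algebras $\QQ_j$, flat over $T/N_j$, with $\QQ_1=\Pp$ and $\QQ_{j+1}/N_j\QQ_{j+1}=\QQ_j$. The module $E=(N_j/N_{j+1})\otimes_\Vv\Pp$ is torsion-free of rank $r$ over $W$. We seek a square-zero extension $\QQ_{j+1}$ of $\QQ_j$ by $E$ over $B_{j+1}$, inducing the natural map $(N_j/N_{j+1})\otimes_{k_0}\Pp\to E$. The obstruction lies in $\Ext^2_{\QQ_j}(\LL_{\QQ_j/B_j},E)$ \cite[III.2.1]{Ill}.

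Since $B_j$ and $\QQ_j$ are flat over $T/N_j$, base change and the transitivity triangle for $\Pp\to B_1\to\Pp$ give
\[ \LL_{\QQ_j/B_j}\otimes^{\mathbf L}_{\QQ_j}\Pp\simeq\LL_{\Pp/B_1}\simeq(\Omega_{\Vv/k_0}\otimes_\Vv\Pp)[1]. \]
So the obstruction group vanishes by \eqref{eq:ext}. The extension is flat over $T/N_{j+1}$ by the local criterion for flatness. Take $\QQ=\QQ_e$.
\end{proof}

The next lemma is a case of Greenberg approximation, with the usual ultraproduct proof; compare \cite{MB}.

\begin{lemma}\label{lem:green}
For each $r$ there is $\nu\ge1$ with the following property. Let $\Vv$ be a henselian valuation ring containing a field, and $0\ne u\in\mm_\Vv$. Every free $\Vv/u^\nu$-algebra of rank $r$ is isomorphic modulo $u$ to a free $\Vv$-algebra of rank $r$.
\end{lemma}
\begin{proof}
Structure constants of unital commutative algebras are the solutions of a fixed finite system of integer polynomial equations. Suppose there is a counterexample for every $\nu$, and take an ultraproduct $(\Vv,u)$. The structure constants solve the system modulo the prime $\pp=\bigcap_nu^n\Vv$. They generate a subfield of the residue field of $\Vv_\pp$ which is separably generated over the prime field. It therefore lifts to the henselian ring $\Vv_\pp$. This gives an exact solution congruent to the original constants modulo $\pp\subseteq u\Vv$, contradicting \L o\'s's theorem.
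\end{proof}

\subsection{Moving to a smaller prime}

In this subsection $(R,C)$ is normalized, $R$ is countable, and $\qq\subsetneq\mm$ is a prime of $\Oo$. Put $\Sigma=R\setminus\qq$. By integrality, every element of $\Oo\setminus\qq$ divides an element of $\Sigma$. So $\Oh=\varprojlim_{s\in\Sigma}\Oo/s\Oo$ is the completion of the valuation ring $\Oo/\qq$. Let $F=\Frac\Oh$, and let $\overline{R'}$ denote the closure of the image of $R'$ in $\Oh$. We consider two conditions:
\begin{itemize}
\item[(A)] $\overline R=\Oh$.
\item[(B)] $\Oh$ is non-discrete of rank one, and $\overline R$ is open in $\Oh$ and coherent.
\end{itemize}

Suppose $\overline R$ is open. Then it is local with integral closure $\Oh$, and its finite overrings are the rings $\overline{R'}=R'+\overline R$. Its non-zero ideals are open, so approximating by elements of $R$ shows that its breadth $b_1$ is at most $b$.

\begin{lemma}\label{lem:rankone}
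Suppose $\Oh$ has rank one, with valuation $v$.
\begin{enumerate}
\item If $\tau\in\Sigma\cap\mm$, then $\tau^b\Oh\subseteq\overline{R'}$ for large $R'$.
\item If $v$ is non-discrete, it takes arbitrarily small positive values on $R$.
\item Large finite overrings of $R$ satisfy (A) or (B).
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We first show that $\tau^b\Oo\subseteq R'+\tau^{b+1}\Oo$ for some $R'$. Otherwise choose $x_0,\dots,x_b\in\Oo$ with
\[ \tau^bx_i\notin Rx_0+\dots+Rx_{i-1}+\tau^{b+1}\Oo. \]
Some $\tau^ix_i$ lies in the $R$-span of the other $\tau^jx_j$. Multiplying by $\tau^{b-i}$ gives a contradiction. Iterating the inclusion gives $\tau^b\Oo\subseteq R'+\tau^n\Oo$ for all $n$.

(2) Let $x\in\mm\setminus\qq$. As $R[x]$ is generated by $b$ elements, there is an equation $\sum_{i\le b}r_ix^i=0$ over $R$ with $r_b=1$. Two terms $i<j$ attain the least valuation. Then $0<v(r_i)\le bv(x)$.

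(3) In the discrete case, adjoining a uniformizer gives (A). Otherwise (1) makes $\overline R$ open. Then apply Lemma~\ref{lem:formal}(3) to $\overline R$.
\end{proof}

We first represent $\Oh$, and afterwards deal with the nilpotents in the completion of $R$.

\begin{lemma}\label{lem:data}
Assume (A) or (B). For large $R'$ there are $c,s_0\in\Sigma$, a maximal valuation ring $W$ with residue field $\kappa'\supseteq\kappa$, torsion-free $W$-algebras $\Ee\subseteq\Pp$ of rank $b_1\dim C$ with $\Ee$ finite free, and a flat homomorphism $\rho:\Oh\to\Pp$, such that:
\begin{enumerate}
\item $c\Oh\subseteq\overline{R'}$, \ $\rho(\overline{R'})\subseteq\Ee$, \ and \ $\rho(s_0)\Pp\subseteq\mm_W\Ee$;
\item there is a surjection of $\kappa'$-algebras $R'\otimes_RC\otimes_\kappa\kappa'\to\Ee/\mm_W\Ee$ agreeing with $\rho$ on $R'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (A). Some $s_0\in\Sigma$ vanishes in $C$, so $\Oo\to C$ extends to $\Oh$. Take $c=1$ and $\Ee=\Pp=C_W$ from Lemma~\ref{lem:val}.

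Assume (B). Let $\Vv$ be a maximal immediate extension of $\Oh$. By Lemma~\ref{lem:formal}(3), choose $R_1$ such that $\overline{R_1}\otimes_{\overline R}k$ has dimension $b_1$. By coherence, $\overline{R_1}$ has a finite presentation on $b_1$ generators. Its coefficients lie in $t\Oh$ for some non-zero non-unit $t$. So $\overline{R_1}\otimes_{\overline R}\Vv/t$ is free of rank $b_1$.

The same $t$ works for every $R'\supseteq R_1$. Indeed, write $\overline{R'}=\overline{R_1}^{\,n}/\Lambda$. By coherence and Lemma~\ref{lem:count}(2), $\Lambda$ is generated over $\overline R$ by $b_1(n-1)$ elements which are independent in $\overline{R_1}^{\,n}\otimes k$. They are part of a basis of $\overline{R_1}^{\,n}\otimes\Vv/t$. Hence $\overline{R'}\otimes_{\overline R}\Vv/t$ is free of rank $b_1$.

Let $\nu$ be given by Lemma~\ref{lem:green} for rank $b_1$. By Lemma~\ref{lem:rankone} there is $c\in\Sigma\cap\mm$ with $t\in c^{4\nu}\Vv$, and with $c\Oh\subseteq\overline{R'}$ for large $R'$. For such $R'$ we get a free $\Vv$-algebra $\Ee_0$ of rank $b_1$ with
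\[ \Ee_0/c^4\Ee_0\cong\overline{R'}\otimes_{\overline R}\Vv/c^4. \]
Let $\phi:\overline{R'}\to\Ee_0/c^4\Ee_0$ be the resulting map. Let $\fa\subseteq\Ee_0$ be the preimage of the $\Vv$-span of $\phi(c\Oh)$. It is an ideal containing $c$. The identity
\[ \phi(cx)\phi(cy)=c\,\phi(cxy)\qquad(x,y\in\Oh) \]
gives $\fa^2\subseteq c\fa$. So $\Pp_0=c^{-1}\fa$ is a ring between $\Ee_0$ and $c^{-1}\Ee_0$. The same identity shows that $x\mapsto c^{-1}\phi(cx)$ is a homomorphism $\Oh\to\Pp_0/c^2\Pp_0$. Since $\Pp_0$ is $c$-adically complete, repeated use of (L) lifts it to $\rho_0:\Oh\to\Pp_0$.

As $c^2\Pp_0\subseteq c\Ee_0$, the map $\rho_0$ sends $\overline{R'}$ into $\Ee_0$ and agrees there with $\phi$ modulo $c$. Also $\rho_0(c)\in c(1+c\Pp_0)$ is $c$ times a unit. Every non-zero element of $\Oh$ divides a power of $c$, so $\rho_0$ is flat.

Finally $\mm=\mm^2$, so $\Oo\to C$ factors through $k$. Apply Lemma~\ref{lem:val} to $\Vv\to k\to C$. Take $\Ee=\Ee_0\otimes_\Vv C_W$, $\Pp=\Pp_0\otimes_\Vv C_W$, and $s_0=c^2$. Then $\rho(s_0)\Pp\subseteq c\Ee\subseteq\mm_W\Ee$. Moreover
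\[ \Ee/\mm_W\Ee=(\overline{R'}\otimes_{\overline R}k)\otimes_kC\otimes_\kappa\kappa', \]
which gives (2) because $\overline{R'}=R'+\overline R$.
\end{proof}

Fix $R'$ and $c\in\Sigma$ with $c\Oh\subseteq\overline{R'}$. Put
\[ T_0=\varprojlim_{s\in\Sigma}R'/sR',\qquad\Kh=\Sigma^{-1}T_0. \]
Since $\Sigma$ is countable, it has a sequence $s_1\mid s_2\mid\cdots$ which is cofinal under divisibility. It follows that each $s\in\Sigma$ is a non-zero-divisor in $T_0$, that $T_0/sT_0=R'/sR'$, and that $\Kh/sT_0=\Sigma^{-1}R'/sR'$. The sets $sT_0$ define a complete Hausdorff topology on $\Kh$. Let $x\mapsto\bar x$ be the natural map $\Kh\to F$, and $\NN$ its kernel. For antecedents of the next lemma in dimension one, see \cite{FR,Olb}.

\begin{lemma}\label{lem:completion}
The ring $\Kh$ is local of finite length, with maximal ideal $\NN$ and residue field $F$. There is a subring $T\supseteq T_0$ with image $\Oh$, such that $T\cap\NN$ lies in a finitely generated $T$-submodule of $\NN$.
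\end{lemma}
\begin{proof}
We have $cs\Oh\subseteq sR'+css'\Oh$ for all $s,s'\in\Sigma$. Summing a series shows that the image of $T_0$ contains $c\Oh$. So $\Kh/\NN=F$.

Let $x\in\NN\cap T_0$ and $s\in\Sigma$. Then $x$ is congruent modulo $s$ to some $r\in R'\cap s\Oo$. The element $r/s$ satisfies a monic equation of degree $b$ over $R'$, so $r^b\in sR'$. Thus $x^b=0$. Modulo any $s$, a finite subset of $\NN\cap T_0$ generates the same ideal as at most $b$ of its members. Therefore $\NN^{b^2}=0$.

Let $Z=\{x\in c^{-1}T_0:\bar x\in\Oh\}$ and $N_0=c^{-2}(\NN\cap T_0)$. Then $Z$ maps onto $\Oh$, so $Z\cdot Z\subseteq Z+N_0$. Hence $T=\sum_{j\ge0}ZN_0^j$ is a ring. It has image $\Oh$ and lies between $T_0$ and some $c^{-n}T_0$. In particular $T$ is complete, and the sets $sT$ define the topology.

We claim that for every ideal $\fa\subseteq\Kh$ of finite length, $\fa\cap T$ lies in a module $\sum Ty_i$ with finitely many $y_i\in\fa$. This implies that $\fa$ is closed, since a series with $n$th term in $\fa\cap s_nT\subseteq\sum s_nTy_i$ converges in $\sum Ty_i$. We use induction on length. Let $\fa'\subset\fa$ with $\fa/\fa'\cong F$. If $\fa\cap T$ mapped onto $\fa/\fa'$, then $\fa\subseteq\fa'+sT$ for all $s$, although $\fa'$ is closed. So the image is a proper $\Oh$-submodule of $F$. It lies in a cyclic submodule, generated by the class of some $y\in\fa$. If $sy\in T$, then $\fa\cap T\subseteq Ty+s^{-1}(\fa'\cap T)$. This proves the claim.

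It remains to show that $\Kh$ has finite length. Suppose $\Ann(\NN^j)$ has finite length, and $x_0,\dots,x_b\in\Ann(\NN^{j+1})$ are $F$-independent modulo it. Each $x_i$ lies outside the ideal generated by the others, which has finite length and so is closed. For a suitable $s$, no $x_i$ is then in the $R$-span of the others modulo $sT_0$. This is impossible, since $\Kh/sT_0$ is a subquotient of $K$. By induction every $\Ann(\NN^j)$ has finite length.
\end{proof}

\begin{proposition}\label{prop:step}
Assume (A) or (B). There are arbitrarily large finite overrings $R''$ such that $R''\otimes_RC$ moves to a fat point in which all elements of $\Sigma$ are units.
\end{proposition}
\begin{proof}
Take a large $R'$ and the data of Lemmas~\ref{lem:data} and~\ref{lem:completion}. Let $e$ be the length of $\Kh$, $N=T\cap\NN$, and $L=\Frac W$. Intersecting a composition series of $\Kh$ with $T$ gives a filtration as in Lemma~\ref{lem:thick}. We obtain $\alpha:T\to\QQ$, where $\QQ$ has rank $eb_1\dim C$ over $W$. There is a second homomorphism $\beta:T\to\Pp\subseteq\QQ$, given by $\beta(x)=\rho(\bar x)$, and $\alpha\equiv\beta$ modulo $N\QQ$. Since $N^e=0$, we have $\alpha(s_0)^e\in\beta(s_0)\QQ$, and $\alpha$ extends to $\Kh\to\QQ\otimes_WL$.

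Choose $n_1,\dots,n_l\in\NN$ with $N\subseteq s_0^e\sum Tn_i$, and put
\[ \Dd=\Ee[\alpha(n_1),\dots,\alpha(n_l)]\subseteq\QQ\otimes_WL. \]
This is a finite torsion-free $W$-module, hence free. We have $N\QQ\subseteq\beta(s_0)\sum\alpha(n_i)\QQ$ and $\QQ=\Pp+N\QQ$. Iterating, and using nilpotence, gives $\QQ\subseteq\Pp[\alpha(n_1),\dots,\alpha(n_l)]$. Since $\beta(s_0)\Pp\subseteq\mm_W\Ee$, it follows that
\[ \beta(s_0)\QQ\subseteq\Dd\qquad\text{and}\qquad N\QQ\subseteq\mm_W\Dd. \]
By the first inclusion, $\Dd$ has rank $eb_1\dim C$. By the second, $\alpha(T_0)\subseteq\Dd$, and $\alpha\equiv\beta$ on $T_0$ modulo $\mm_W\Dd$.

Choose $a_i\in\Sigma^{-1}R'$ with $a_i-n_i\in T_0$. The image of $a_i$ in $F$ lies in $\Oh$, so $a_i\in\Oo$. Let $R''=R'[a_1,\dots,a_l]$. Then $\alpha$ maps $R''$ into $\Dd$. Together with Lemma~\ref{lem:data}(2), it induces a surjection
\begin{equation}\label{eq:onto}
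R''\otimes_RC\otimes_\kappa\kappa'\to\Dd/\mm_W\Dd.
\end{equation}

We finish by counting dimensions. For $s\in\Sigma\cap\mm$, the module $R''/\mm_RR''$ is a subquotient of $\Kh/sT_0$. The latter has a filtration with $e$ factors, each a quotient of some $F/s'\Oh$. The $R$-submodules of $F/s'\Oh$ are its $\overline R$-submodules, so it has breadth at most $b_1$. Hence $R''$ is generated by $eb_1$ elements over $R$. The source of \eqref{eq:onto} thus has dimension at most $eb_1\dim C$, and \eqref{eq:onto} is an isomorphism.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{thm:move}]
First assume $R$ is countable, and use induction on $b$. By Lemma~\ref{lem:normal}, take $(R,C)$ normalized. For a prime $\pp$ of $\Oo$, write $R_\pp$ and $R/\pp$ for the localization and quotient at $\pp\cap R$. Call $\pp$ \emph{wide} if every finite overring of $R_\pp$ has breadth $b$. The wide primes form an upward closed set, which does not change when $R$ is replaced with a finite overring. A fat point supported at non-wide primes is eventually movable by induction. So is one supported at $0$. We may thus assume that $\mm$ is non-zero and wide.

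\emph{Case 1: $\mm$ is the only wide prime.} It suffices to move some balanced $R'\otimes C$ away from $\mm$. Suppose there is a prime $\qq$ immediately below $\mm$. By Lemmas~\ref{lem:normal} and~\ref{lem:rankone} we may assume (A) or (B), and Proposition~\ref{prop:step} applies.

Otherwise $\mm$ is the union of the smaller primes. We may assume $R$ is coherent. Take $R'$ with $R'\otimes C$ balanced. The finitely many coefficients in a minimal presentation of $R'$ lie in a prime $\qq\subsetneq\mm$. So $R'\otimes_R\Oo/\qq$ is free. The map $\Oo\to C$ kills $\qq$, and Lemma~\ref{lem:val} gives $\Oo/\qq\to C_W$. Then $R'\otimes_RC_W$ provides the required move.

\emph{Case 2: there are other wide primes.} We claim that $R/\pp=\Oo/\pp$ for every wide $\pp$. Choose a finitely generated ideal $J$ of $R$ such that $J_\pp$ needs $b$ generators. Then $J\otimes R/\pp$ has $b$ generators and generic rank $b$, so it is free. Additivity of breadth shows that $R/\pp$ has breadth one, and so is a valuation ring. Next, each $R'_\pp$ has an ideal needing $b$ generators. If $f$ is the residue degree of $R'_\pp$ over $R_\pp$, this ideal needs at least $bf$ generators over $R_\pp$. So $f=1$. Thus $\Oo/\pp$ is integral over $R/\pp$ with the same fraction field, which proves the claim.

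Let $\qq$ be the intersection of the wide primes. For $s\notin\qq$, the ideal $s\Oo$ contains a wide prime, so $R+s\Oo=\Oo$. This is (A). By Proposition~\ref{prop:step}, some balanced $R''\otimes C$ moves to a fat point supported at primes contained in $\qq$. After normalizing, each of its factors is covered by Case 1, by induction, or by the trivial case.

\emph{Uncountable rings.} Suppose the theorem fails for $(R,C)$. We may assume $C$ is balanced. Then no $R'\otimes C$ is movable, by Lemma~\ref{lem:formal}(4). Movability of $R'\otimes C$ is the consistency of a first-order theory. This theory describes $W$, the maps $k_0\to W$ and $\kappa\to W/\mm_W$, the structure constants of $\Dd$, and the coordinates of the image of each element of $R'$. By compactness, finitely many elements of $R'$ (some in $k_0$) witness the failure.

Choose a countable $(K_1,R_1,k_1)\preceq(K,R,k_0)$ with the following closure property. Whenever a tuple $a$ from $K_1$ spans a finite overring $R'$ of $R$, the field $K_1$ contains these witnesses, and also the coefficients of finitely many $R$-linear relations on $a$ which present $R'\otimes_RC$. Every finite overring $R_1'$ of $R_1$ is then some $R'\cap K_1$, with $R_1'\otimes_{R_1}C=R'\otimes_RC$. This fat point is not movable over $k_1$, contradicting the countable case.
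\end{proof}

\section{Linearization}\label{sec:lin}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Write $\vs=\vs_\Lambda$ for a $d$-place $(R,I,k)$. Let $k_0=K_0$ if $K_0$ is perfect, and let $k_0$ be the prime field otherwise. Apply Theorem~\ref{thm:move} to the $k$-algebra $R/I$. We get $R'$ such that $R''/IR''$ is movable for all finite overrings $R''\supseteq R'$.

By Lemma~\ref{lem:fromplace}, mutating along $R$-module generators of $R'$ replaces $\Lambda$ with the $R'$-module $\Lambda'=\{x:xR'\subseteq\Lambda\}$. Mutating again along generators of $\Lambda'$ replaces it with $R''=\Stab(\Lambda')$, a finite overring containing $R'$. The two steps form a single mutation \cite[Proposition~10.5]{III}.

Let $\rho:R''\to\Dd$ witness movability. It extends to $K\to\Dd\otimes_WL$, and $\Dd/\mm_W\Dd=(R''/IR'')\otimes_kk'$. Since $\rho$ maps $V\cap(R'')^n$ into $\Dd^n$, we have $\vs_{R''}(V)\otimes k'\subseteq\red(V)$. Both sides have dimension $d\dim V$, so they are equal.

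(2) By Proposition~\ref{prop:product}, pass to a product of isotypic inflators. Each factor is malleable. Apply (1) to the factors in turn. Later mutations preserve linearity of the earlier factors, but may destroy the ring structure on their lattices. To restore it, first mutate until each factor is $\vs_{\Lambda_i}$ with $\Lambda_i$ a module over the corresponding $R'_i$. Then choose for each $i$ a finite overring $R_i^*\supseteq R_i'$ such that $\Lambda_iR_i^*$ is principal, and use a frame as follows.

Let $E$ be a finite set, and let $P$ be the frame $K^E\to K$, $(x_e)\mapsto\sum ex_e$. By Lemma~\ref{lem:count}(2), $\vs_{\Lambda_i}^P=\vs_{E\Lambda_i}$, where $E\Lambda_i=\sum_{e\in E}e\Lambda_i$. Let $E_0$ be the set of products $\prod_ie_i$, where $e_i$ ranges over a finite set of non-zero generators of the $R_i$-module $R_i^*$. Then $E_0R_i$ is an $R_i^*$-module. The integral closure of $R_i$ is a finite intersection of valuation rings containing the infinite field $K_0$. So some $K_0$-linear combination $a$ of $E_0$ makes $E_0/a$ integral over every $R_i$. Let $E$ be the set of $n$-fold products from $E_0$. For large $n$ we have $ER_i=a^nR_i[E_0/a]$ for all $i$. The finite overring $R_i[E_0/a]$ contains $R_i^*$, so $E\Lambda_i$ is a scalar multiple of it. The last paragraph of (1) now applies to every factor of this generalized mutation.
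\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dp}]
The inflator of $A$ is malleable, of rank at most the dp-rank \cite[\S9]{III}. Apply Theorem~\ref{thm:main} and Lemma~\ref{lem:pedmut}. The resulting inflator has fundamental ring $\Stab(A')$ \cite[Theorem~9.3]{III}. This is the intersection of the fundamental rings of the factors, which are the rings $\rho_i^{-1}(\Dd_i)$ by Nakayama's lemma.
\end{proof}

\part{The limits of linearization}\label{part3}

We prove the three parts of Theorem~\ref{thm:sharp} in order. Throughout, $K_0=\Qq$.

\section{Counterexamples}

Two observations will be used. First, mutations of a linear inflator are linear, with the same $\rho$ and a different $\Mm$. If $a$ lies in the fundamental ring, then $\rho(a)$ preserves $\Mm$ and reduces to $\bar a$. So $\tr\bar a$ is the same in every mutation whose fundamental ring contains $a$.

Second, let $F$ be a countable field and $B$ a finite local $F((t))$-algebra with residue field $F((t))$. Then $B$ has a countable dense subfield $K\supseteq F(t)$. Indeed, pick one element from each member of a countable base, with algebraically independent residues over $F(t)$. (Constructions of this kind go back to \cite{FR}.) Each $V\le K^n$ is dense in $V\otimes_KB$. So for any $F[[t]]$-order $\Dd\subseteq B$, the space $\red(V)$ is the image of $V\cap\Dd^n$. In particular $\red$ is malleable.

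\subsection{Malleability is needed}

We use a one-sided version of \cite[Example~4.12]{III}. Enumerate the primes as $p_1,p_2,\dots$. Let $K_j=\Qq(\sqrt{p_1},\dots,\sqrt{p_j})$ and $K=\bigcup K_j$. Let $\sigma_i$ negate $\sqrt{p_i}$ and fix the other square roots. Put
\[ \tau_i(V,V')=(V+\sigma_iV',\,V\cap\sigma_iV'),\qquad\vs(V)=\tau_1\cdots\tau_j(V,V), \]
for any $j$ such that $V$ is defined over $K_j$. Regarding a pair of subspaces as their direct sum, we get a 2-inflator with $S=K$ and $M=K^2$.

Let $L_j=K\cdot(1,\sqrt{p_j})$. The lines $L_j$ and $\sigma_jL_j$ are complementary, and $\tau_i(V,0)=(V,0)$. So for $U$ defined over $K_j$,
\[ \vs(U\otimes L_j)=(U\otimes L_j+\sigma_jU\otimes\sigma_jL_j,\ 0)\cong U\oplus\sigma_jU. \]
Given a frame $P$ on $K$, choose $j$ so that $P$ is defined over $K_{j-1}$. In the mutation of $\vs^P$ along $L_j$, the element $\sqrt{p_j}$ acts with eigenvalues $\pm\sqrt{p_j}$. In the mutation along $L_{j+1}$, it acts as the scalar $\sqrt{p_j}$. The traces differ, so $\vs^P$ is not linear.

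\subsection{Generalized mutation is needed}

Let $\Dd=\Qq[[t]][\eps_1,\eps_2]/(\eps_1,\eps_2)^2$, and let $K$ be a dense subfield of $\Dd[1/t]$. With $N=\Qq\eps_2\subseteq\Dd/t\Dd$, define
\[ \vs(V)=\big(\red(V)\cap N^n,\ (\red(V)+N^n)/N^n\big). \]
This is a 3-inflator with $S=\Qq\times\Qq$. It is malleable because $\red$ is.

Let $Ka$ be any line. Rescale $a$ so that one entry is $1$ and all entries are integral over $\Dd$. Choose $x,y\in K$ congruent to $t^{-i}\eps_1$ and $t^{-j}\eps_2$ modulo $\Dd$. For large $i,j$, the entries of $a\otimes(1,x,y)$ span the order $\Dd_{ij}=\Dd[t^{-i}\eps_1,t^{-j}\eps_2]$ over $\Dd$. The first component of $\vs$ on this line is
\[ \{z:z\Dd_{ij}\subseteq t\Dd+\Qq\eps_2\}\big/\{z:z\Dd_{ij}\subseteq t\Dd\}. \]
It has basis $\eps_2$ if $i\ge j$, and basis $\eps_2,t^j$ if $i<j$. So the first component of the mutation along $Ka$ takes different lengths on different lines, and is not an inflator.

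\subsection{Mutation is needed}

Here we use an obstructed deformation of $\Qq[x,y,z]/(x,y,z)^2$. The obstruction is detected by the familiar cubic form whose critical points are the commuting triples of matrices.

\begin{lemma}\label{lem:trace}
Let $\Omega$ be a field of characteristic $0$. Suppose the matrices $X=\sum X_i\eps^i$, $Y=\sum Y_i\eps^i$, $Z=\sum Z_i\eps^i$ over $\Omega[\eps]/(\eps^3)$ commute. Then $\tr(X_1[Y_1,Z_1])=0$.
\end{lemma}
\begin{proof}
Put $t_{ijl}=\tr(X_i[Y_j,Z_l])$. From $[Y,Z]=0$ we get $t_{120}+t_{111}+t_{102}=0$ and $t_{210}+t_{201}=0$. Sum each identity over cyclic permutations of $X,Y,Z$ and subtract. The result is $3t_{111}=0$.
\end{proof}

Let $E=\Qq[\eps,\eta]/(\eps,\eta)^2$. Let $C$ be the $E$-algebra with basis $1,x,y,z$ and products
\[ x^2=\eps y,\qquad y^2=\eps z,\qquad z^2=\eps x,\qquad xy=yz=zx=0. \]
It is associative, since all triple products of $x,y,z$ vanish. It has dimension $12$. Let $F$ be a countable dense subfield of $C((s))$. Let $B$ be the order in $F((t))[\eps]/(\eps^3)$ with $F[[t]]$-basis $1,\eps,\eta$, where $\eta=\eps^2/t$. Let $K\supseteq F(t)$ be a dense subfield of $B[1/t]$. Consider
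\[ \phi:B\to B/tB=F\otimes_\Qq E\to C((s)),\qquad R=\{a\in K\cap B:\phi(a)\in C[[s]]\}. \]
Define $\vs(V)$ to be the image of $V\cap R^n$ in $C^n$.

The image $V_1$ of $V\cap B^n$ in $(F\otimes E)^n$ is a submodule of length $3\dim V$. The ring $C((s))$ is free over $F\otimes E$, so $V_1C((s))$ has dimension $12\dim V$ over $\Qq((s))$. Moreover $V_1$ is dense in it, since $F$ is dense. Hence $\dim_\Qq\vs(V)=12\dim V$. So $\vs$ is an isotypic malleable 12-inflator, whose fundamental ring contains $R$.

Suppose $\vs$ is linear, witnessed by $W,\rho,\Mm$. The matrix $\rho(t)$ is invertible over $L$ and vanishes modulo $\mm_W$. Let $w\in\mm_W$ generate the ideal of non-leading coefficients of its characteristic polynomial. Let $\widehat W=\varprojlim W/w^n$. Over this valuation ring, $\rho(t)$ is topologically nilpotent but not nilpotent.

Approximate $\eps,\eta\in B$ $t$-adically by elements of $R$. Since $t(K\cap B)\subseteq R$, the images of the approximations converge. The limits are matrices $\eps,\eta$ over $\widehat W$ satisfying
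\[ \eps^2=\rho(t)\eta,\qquad\eps\eta=\eta^2=0. \]
Together with $\rho(R)$ they generate a commutative $\widehat W$-algebra $\Dd$. The module $\Mm\otimes\widehat W$ is faithful over $\Dd$, and cyclic by Nakayama's lemma. So $\Dd$ is free over $\widehat W$ with special fiber $C\otimes k'$.

Lift $x,y,z$ to $\Dd$. The products of $1,x,y,z$ with $1,\eps,\eta$ form a basis. So $\Dd/\eta\Dd$ is free over $\widehat W[\eps]/(\eps^2)$ on $1,x,y,z$. Let $X_0+X_1\eps$, $Y_0+Y_1\eps$, $Z_0+Z_1\eps$ be the matrices of multiplication by $x,y,z$. Modulo the maximal ideal, $X_1,Y_1,Z_1$ are the matrix units $x\mapsto y$, $y\mapsto z$, $z\mapsto x$. Thus $\tr(X_1[Y_1,Z_1])$ has residue $-1$.

Now extend scalars to an algebraic closure $\Omega$ of $\Frac\widehat W$. We claim that $\Dd_\Omega/\eta$ extends to a free $\Omega[\eps]/(\eps^3)$-algebra. If $\Dd_\Omega$ is local, then $\rho(t)$ is a unit and $(\eta)=(\eps^2)$. Then $\Dd_\Omega$ is itself such an extension, as it has dimension $12$ and four generators over $\Omega[\eps]/(\eps^3)$. If $\Dd_\Omega$ is not local, then $\Dd_\Omega/(\eps,\eta)$ is a product of algebras of dimension at most $3$. These are quotients of a polynomial ring in two variables. Their deformations are unobstructed, because the Hilbert scheme of points in the plane is smooth \cite{Fog}. In both cases the three matrices lift to commuting matrices modulo $\eps^3$, contradicting Lemma~\ref{lem:trace}. So $\vs$ is not linear, and Theorem~\ref{thm:sharp} is proved. \qed

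\end{document}
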